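\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}

\title{Sharp asymptotics for the first positions of uniform parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the first $k$ places of a uniform parking function of size $n$ with independent random variables. Kortchemski recently found the order of their total variation distance to uniform variables, and its limit at the threshold $k\asymp n/\log n$. We determine, in every regime of $k$, the rate at which this distance tends to $0$ or to $1$. We prove that the Kolmogorov distance has order $\sqrt{k/n}$ and compute the constant for $k=o(n)$, improving a bound of Bellin. Finally we show that the places are close to a mixture of i.i.d.\ sequences if and only if $k=o(n/\sqrt{\log n})$, and we find the limiting distance at this second threshold. The proofs rest on spectral bounds for the conditional covariance of two places.
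\end{abstract}

\section{Introduction}

Let $n$ cars enter a one-way street with spots $[n]:=\{1,\dots,n\}$. Car $i$ drives to the place $\pi_n(i)$ and takes the first free spot from there on. The map $\pi_n$ is a \emph{parking function} if every car parks, that is, if $\#\{i:\pi_n(i)\le x\}\ge x$ for all $x\in[n]$. These objects go back to Konheim and Weiss \cite{KW}, who counted $(n+1)^{n-1}$ of them. For their probabilistic aspects see \cite{DH,KY}.

Choose $\pi_n$ uniformly at random. Let $P_k$ be the law of $(\pi_n(1),\dots,\pi_n(k))$, let $\mu:=P_1$, and let $u$ be the uniform law on $[n]$. With $\|P-Q\|:=\frac12\sum_x|P(x)-Q(x)|$, which is half the quantity used in \cite{Bel}, set
\[
d_{TV}(k,n):=\|P_k-u^{\otimes k}\|,\qquad
d_K(k,n):=\max_{i_1,\dots,i_k\in[n]}\Big|\P\big(\pi_n(1)\le i_1,\dots,\pi_n(k)\le i_k\big)-\frac{i_1\cdots i_k}{n^k}\Big|.
\]
Diaconis and Hicks \cite{DH} proved that $d_{TV}(1,n)\to0$ and $d_K(k,n)=O(k\sqrt{\log n/n}+k^2/n)$. Bellin \cite[Theorem 1]{Bel} obtained $d_{TV}(k,n)=O(k/\sqrt n)$ for $k=o(\sqrt n)$, and $d_K(k,n)=O(\sqrt n/k+(k/n)^{0.19})$ for $\sqrt n\ll k\ll n$. He asked where the threshold for $d_{TV}$ lies. Kortchemski \cite[Theorems 1.1 and 1.2]{Kor} answered this question: $d_{TV}(k,n)$ is within constant factors of $1\wedge\sqrt{k\log(k+1)/n}$, and
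\begin{equation}\label{profile}
k_n\log n/n\to\lambda\in[0,\infty]\quad\Longrightarrow\quad d_{TV}(k_n,n)\to\erf\big(\sqrt{\lambda/2\pi}\big).
\end{equation}
Here $\erf(x)=2\Phi(x\sqrt2)-1$ and $\Phi$ is the standard normal distribution function.

Our first theorem gives the rates on both sides of this threshold. Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with the Student density $(2+t^2)^{-3/2}$, and put $a_k:=\E|\zeta_1+\dots+\zeta_k|$. Then $a_1=\sqrt2$ and $a_k\sim\sqrt{(2/\pi)k\log k}$. Let $\xi,\xi'$ be independent stationary Ornstein--Uhlenbeck processes with covariance $e^{-|s-t|/2}$. For $c\in(0,1]$ put
\[
\mathcal P_T:=\P\big(\sqrt c\,\xi+\sqrt{1-c}\,\xi'\ge0\text{ on }[0,T]\;\big|\;\xi\big),\qquad
\gamma(c):=-\lim_{T\to\infty}\frac2T\log\E\big[1\wedge e^{T/2}\mathcal P_T\big].
\]

\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item If $k_n=o(n)$ then
\[
d_{TV}(k_n,n)=\erf\Big((1+o(1))\frac{a_{k_n}}{2\sqrt n}\Big).
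\]
\item If $k_n\sim cn$ with $c\in(0,1]$ then the limit $\gamma(c)$ exists and
\[
1-d_{TV}(k_n,n)=n^{-\gamma(c)+o(1)}.
\]
Moreover $\gamma(1)=1$ and $\gamma(c)\sim c/2\pi$ as $c\to0$.
\item Uniformly in $1\le k\le n$,
\[
d_K(k,n)=2\Big(1-\frac1{2k}\Big)^{k-1/2}\sqrt{\frac k{\pi n}}+O\Big(\frac kn\Big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
At the threshold, (i) is Kortchemski's limit \eqref{profile}. Away from it, (i) says that $d_{TV}(k,n)\sim a_k/\sqrt{\pi n}$ for fixed $k$, and that
\[
d_{TV}(k,n)\sim\frac1\pi\sqrt{\frac{2k\log k}n}\quad\text{if }1\ll k\ll\frac n{\log n},\qquad
-\log\big(1-d_{TV}(k,n)\big)\sim\frac{k\log n}{2\pi n}\quad\text{if }\frac n{\log n}\ll k\ll n.
\]
By (iii), $d_K(k,n)\sim2\sqrt{k/(\pi en)}$ for $1\ll k\ll n$. Since $d_K$ is nondecreasing in $k$, it has order $\sqrt{k/n}$ for all $k\le n$ and $n\geq 2$. When $k\sim cn$ we do not identify the limit of $d_K$, and we have no closed form for $\gamma(c)$ if $c<1$.
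\end{rem}

The threshold $n/\log n$ comes from the bias of $\mu$ and not from dependence. Indeed \cite[Proposition 1.3]{Kor} shows that $\|P_k-\mu^{\otimes k}\|\to0$ whenever $k=o(n/\sqrt{\log n})$. Our second theorem shows that this condition is necessary, even if $\mu^{\otimes k}$ is replaced by an arbitrary mixture of i.i.d.\ laws. Let $d_{\rm mix}(k,n)$ be the infimum of $\|P_k-\int\nu^{\otimes k}M(d\nu)\|$ over all probability measures $M$ on the set of laws on $[n]$.

\begin{thm}\label{second}
If $k_n\sqrt{\log n}/n\to\lambda\in[0,\infty]$, then $\|P_{k_n}-\mu^{\otimes k_n}\|$ and $d_{\rm mix}(k_n,n)$ both converge to
\[
\erf\Big(\frac{\sqrt{3-4\log2}}{\pi}\,\lambda\Big).
\]
\end{thm}

Our method is to reveal the places one at a time and to follow the conditional law of the next one. Its increments are governed by a small positive operator. Positivity comes from the log-concavity of parking functions, whose use in this problem is due to Kortchemski \cite{Kor}.

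Section \ref{s2} sets up this operator. Section \ref{s3} proves items (i) and (ii) of Theorem \ref{main}, Section \ref{s4} proves item (iii), and Section \ref{s5} proves Theorem \ref{second}.

\medskip
\textbf{Throughout, $n$ is large, and the letter $C$ stands for constants whose value can change.} We write $X_i:=\pi_n(i)$, $k:=k_n$, $\rho:=k/n$, $v:=(\log n)/n$ and $\nu(\phi):=\sum_x\phi(x)\nu(x)$. Relative entropy is denoted by $H(\cdot|\cdot)$.

\section{The conditional law of a parking place}\label{s2}

\subsection{One and two places}

Set $N:=n+1$, $s_x:=\min(x,N-x)$ and $w(a):=e^{-a}a^{a-1}/a!=(2\pi)^{-1/2}a^{-3/2}(1+O(1/a))$. For $a\in[n]$, and for triples of positive integers with $a+b+c=N$, put
\[
\omega(a):=\frac{w(a)w(N-a)}{w(N)},\qquad\tau(a,b,c):=\frac{w(a)w(b)w(c)}{w(N)}.
\]
We view $\tau$ as a symmetric measure on triples. The following decomposition is classical, see \cite{DH,KY}. Remove $r$ cars and let the others park. The $r$ empty spots cut the street into full stretches of lengths $m_0-1,\dots,m_r-1$ with $\sum m_i=N$. Each stretch carries a parking function, so given lengths arise in $(n-r)!\,e^N\prod w(m_i)$ ways. The removed cars can park exactly when, for each $i$, their $i$th smallest place is at most the $i$th empty spot. Let $f:=n\mu$ and let $q$ be the law of $(X_1,X_2)$. The cases $r=0,1,2$ give
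\begin{equation}\label{laws}
f(x)=\sum_{a\ge x}\omega(a),\qquad n(n-1)\,q(x,y)=\tau(a\ge x,\ a+b\ge y)\quad(x\le y).
\end{equation}
Summing over $x$ gives $\sum a\,\omega(a)=n$. As $\omega(a)=\omega(N-a)$, we get $f(1)=\sum\omega(a)=2n/N$. Since $N$ is arbitrary, this means that
\begin{equation}\label{conv}
\sum_{a=1}^{m-1}w(a)w(m-a)=2\Big(1-\frac1m\Big)w(m).
\end{equation}
Let $g:=f-1$ and $\psi(t):=\sqrt{8t(1-t)/\pi}$. Most of the next lemma is in \cite[Lemma 2.1]{Kor}.

\begin{lemma}\label{marg}
We have $e^{-1}\le f\le2$, $\ 0\le f(x)-f(x+1)\le Cs_x^{-3/2}$ and $|g(x)|\le Cs_x^{-1/2}$. Moreover
\[
\sum_xg(x)^2=\frac4\pi\log n+O(1),\qquad\sum_x|g(x)|^3\le C,\qquad\int_0^1\Big|g(\lceil nt\rceil)-\frac{\psi'(t)}{\sqrt n}\Big|\,dt\le\frac Cn.
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{laws} and $f(n)=(n/N)^{n-1}$. By symmetry, $f(x)-n/N$ equals $\frac12\sum_{a=x}^{N-x}\omega(a)$ if $x\le N/2$, and $-\frac12\sum_{a=N-x+1}^{x-1}\omega(a)$ otherwise. Stirling's formula reads $\omega(a)=-N^{-3/2}\psi''(a/N)(1+O(1/s_a))$. Comparing sums with integrals,
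\[
g(x)=n^{-1/2}\psi'(x/N)+O(s_x^{-3/2}+1/n).
\]
Since $\psi'(x/N)^2/n=2/(\pi s_x)+O(1/n)$, the bounds on $g$ and on the two sums follow. Finally $\psi'$ is monotone and $x/N\in((x-1)/n,x/n)$, so $\int_0^1|\psi'(\lceil nt\rceil/N)-\psi'(t)|\,dt\le C/\sqrt n$.
\end{proof}

\subsection{Negative dependence}

Let $\F_j:=\sigma(X_1,\dots,X_j)$ and let $p_j$ be the law of $X_{j+1}$ given $\F_j$, so that $p_0=\mu$. Call an exchangeable vector \emph{repulsive} if, given any set of its coordinates, any two other coordinates $Y,Y'$ satisfy $\Cov(\phi(Y),\phi(Y'))\le0$ for every function $\phi$. This property passes to subvectors and survives conditioning on coordinates. Items (i) and (ii) below are contained in \cite[Lemma 2.2]{Kor}.

\begin{lemma}\label{neg}
\begin{enumerate}[(i)]
\item The vector $(X_1,\dots,X_n)$ is repulsive.
\item For every positive function $z$, $\ \E\prod_{i\le k}z(X_i)\le\mu(z)^k$.
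\item The function $p_j$ is nonincreasing and $p_j(1)\le2/(n-j+1)$. In particular $p_j\le C\mu$ for $j\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\mathbb R_+^n$, the polytope $\{y\in\mathbb R_+^n:\sum_{i\le x}y_i\le\sum_{i\le x}z(i)\ \forall x\}$ is Minkowski-linear in $z$, and its volume is a constant multiple of $\E\prod_iz(X_i)$ \cite[Theorems 9 and 11]{SP}. So $V(z_1,\dots,z_n):=\E\prod_iz_i(X_i)$ is a multiple of a mixed volume. The Alexandrov--Fenchel inequality \cite[Section 7.3]{Sch} states that for nonnegative $z_i$,
\[
V(z_1,z_2,z_3,\dots)^2\ge V(z_1,z_1,z_3,\dots)\,V(z_2,z_2,z_3,\dots).
\]
For (i), take $z_1=\phi+\text{constant}$, $z_2=1$, and each other $z_i$ equal to $1$ or to the indicator of a point. The same inequality shows that $\E\prod_{i\le j}z(X_i)$ is log-concave in $j\geq0$, which gives (ii).

Lowering a place preserves parking functions, so $p_j$ is nonincreasing. Let $m=n-j$ and $Y_x=\#\{i>j:X_i\le x\}$. Given $\F_j$, the law of $(Y_x)$ is proportional to $\prod_x1/(Y_x-Y_{x-1})!$ on a sublattice of $\mathbb Z^n$. This weight is log-supermodular, because $1/t!$ is log-concave. Conditioning on the increasing event $\{Y_x\ge x\wedge m\ \forall x\}$ turns the last $m$ places into a uniform parking function of size $m$. The FKG inequality \cite{FKG} therefore gives $mp_j(1)=\E[Y_1|\F_j]\le2m/(m+1)$.
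\end{proof}

For $j\le n-2$ let $q_j$ be the law of $(X_{j+1},X_{j+2})$ given $\F_j$. On $L^2(p_j)$ define
\[
B_j(x,y):=1-\frac{q_j(x,y)}{p_j(x)p_j(y)},\qquad B_j\phi(x):=\sum_yB_j(x,y)\phi(y)p_j(y),\qquad B:=B_0.
\]
This operator is self-adjoint, $B_j1=0$, and $\langle\phi,B_j\phi\rangle=-\Cov(\phi(X_{j+1}),\phi(X_{j+2})|\F_j)$. We have
\begin{equation}\label{spec}
p_{j+1}(\phi)-p_j(\phi)=-(B_j\phi)(X_{j+1}),\qquad0\preceq B_j\preceq\frac1{n-j-1}.
\end{equation}
The lower bound is Lemma \ref{neg} (i), and the upper bound expresses $\Var(\sum_{i>j}\phi(X_i)|\F_j)\ge0$. Positivity and $B(x,x)\le1$ imply
\begin{equation}\label{rows}
|B(x,y)|\le1,\qquad\sum_yB(x,y)^2\mu(y)\le\frac{B(x,x)}{n-1}.
\end{equation}
By Pollak's circular argument (see \cite{DH}), each orbit of $(\mathbb Z/N\mathbb Z)^n$ under diagonal translations contains exactly one parking function. Hence $\P(X_1=X_2)=1/N$, and Lemma \ref{marg} yields
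\begin{equation}\label{trace}
\sum_x\mu(x)^2B(x,x)=\sum_x\mu(x)^2-\frac1N=\frac{(4/\pi)\log n+O(1)}{n^2},\qquad\text{so that}\qquad\tr B\le Cv.
\end{equation}

\subsection{Bounding the variance of the conditional law}

\begin{prop}\label{var}
For every function $\phi$ and every $j\le n/2$, with norms taken in $L^2(\mu)$,
\begin{enumerate}[(i)]
\item $\Var p_j(\phi)\le\dfrac j{n-j}\langle\phi,B\phi\rangle$,
\item $\Var p_j(\phi)\le j\|B\phi\|^2+\dfrac{Cj^2}{n^3}\|\phi\|^2$.
\end{enumerate}
\end{prop}

Item (i) is a form of the trickle-down equation, see \cite{AKV}. Item (ii) is a second-order refinement. It uses the next lemma through a duality argument, in the spirit of the third-moment bounds of \cite{Eld}. The first half of the proof of the lemma is the spectral gap bound of \cite{ALOV}.

\begin{lemma}\label{ustat}
Let $(Y_1,\dots,Y_m)$ be repulsive, let $h$ be symmetric and set $\bar h(Y_1):=\E[h(Y_1,Y_2)|Y_1]$. Then
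\[
\Var\sum_{i<l}h(Y_i,Y_l)\le m(m-1)\,\E h(Y_1,Y_2)^2+m(m-1)^2\,\E\bar h(Y_1)^2.
\]
\end{lemma}

\begin{proof}
Let $\Delta_1,\dots,\Delta_m$ be the martingale increments of the sum. Condition on $Y_1,\dots,Y_{j-1}$. Then $\Delta_j=\delta(Y_j)$ with $\delta$ centered, and $G=\Delta_j+\Delta_{j+1}$ is symmetric in $(Y_j,Y_{j+1})$. By repulsiveness,
\[
2\E\Delta_j^2=\E\big[G\,(\delta(Y_j)+\delta(Y_{j+1}))\big]\le(\E G^2)^{1/2}(2\E\Delta_j^2)^{1/2}.
\]
Thus $\E\Delta_j^2\le\E\Delta_{j+1}^2$, and the variance is at most $m\E\Delta_m^2\le m\,\E(\sum_{i<m}h(Y_i,Y_m))^2$. Given $Y_m$, the terms of the last sum are negatively correlated and have mean $\bar h(Y_m)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{var}]
Let $e_j:=\E\langle\phi,B_j\phi\rangle=\E p_j(\phi)^2-\E\phi(X_1)\phi(X_2)$. By \eqref{spec}, $e_{j+1}-e_j=\E\|B_j\phi\|^2_{L^2(p_j)}\le e_j/(n-j-1)$. Hence $e_j\le e_0n/(n-j)$. Since $\Var p_j(\phi)=e_j-e_0$, this proves (i).

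Let $d_j:=\E(p_j(\phi)-p_{j-1}(\phi))^2$, so that $d_1=\|B\phi\|^2$. For (ii) it is enough to show that $d_{j+2}\le d_{j+1}+Cn^{-3}\|\phi\|^2$ when $j\le n/2$. Work conditionally on $\F_j$, with norms in $L^2(p_j)$. Set $m=n-j$, $Y_i=X_{j+i}$, and center $\phi$. Put
\[
G:=\E[\phi(Y_3)|Y_1,Y_2],\qquad\alpha:=-(1-B_j)^{-1}B_j\phi,\qquad h(Y_1,Y_2):=G-\alpha(Y_1)-\alpha(Y_2).
\]
Then $\bar h=0$, so $h$ is orthogonal to all functions of $Y_1$ or of $Y_2$ alone. By \eqref{spec},
\[
\E G^2=2\langle\alpha,(1-B_j)\alpha\rangle+\E h^2\le2\|B_j\phi\|^2+Cm^{-3}\|\phi\|^2+\E h^2.
\]
Exchangeability and Lemma \ref{ustat} give
\[
\E h^2=\E[h(Y_1,Y_2)\phi(Y_3)]=\frac{\E\big[\sum_{i<l}h(Y_i,Y_l)\sum_i\phi(Y_i)\big]}{(m-2)\binom m2}\le\frac C{m^3}\,(m^2\E h^2)^{1/2}(m\|\phi\|^2)^{1/2}.
\]
So $\E h^2\le Cm^{-3}\|\phi\|^2$. After averaging over $\F_j$, $\E G^2$ becomes $d_{j+1}+d_{j+2}$ and $\|B_j\phi\|^2$ becomes $d_{j+1}$.
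\end{proof}

Set $\chi_j^2:=\sum_x(p_j(x)-\mu(x))^2/\mu(x)$. For any orthonormal basis $(\phi_r)$ of $L^2(\mu)$ we have $\E\chi_j^2=\sum_r\Var p_j(\phi_r)$. The chain rule, item (i) and \eqref{trace} then recover \cite[Proposition 1.3]{Kor} up to a constant: for $k\le n/2$,
\begin{equation}\label{ent}
H(P_k|\mu^{\otimes k})=\sum_{j<k}\E H(p_j|\mu)\le\sum_{j<k}\E\chi_j^2\le C\rho^2\log n.
\end{equation}

\section{Asymptotics for the total variation distance}\label{s3}

We treat in turn the regimes $kv\to0$, then $kv\to\infty$ with $k=o(n)$, and finally $k\sim cn$.

\subsection{Below the threshold}

\begin{prop}\label{below}
If $kv\le1$ then $d_{TV}(k,n)=a_k/\sqrt{\pi n}+O(kv)$.
\end{prop}

\begin{proof}
By \eqref{ent} and Pinsker's inequality we may replace $P_k$ by $\mu^{\otimes k}$. Let $U_i$ be i.i.d.\ uniform on $(0,1)$ and $V_i=\lceil nU_i\rceil$. Then $\|\mu^{\otimes k}-u^{\otimes k}\|=\frac12\E|\prod_{i\le k}(1+g(V_i))-1|$. By orthogonality,
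\[
\E\Big(\prod_i(1+g(V_i))-1-\sum_ig(V_i)\Big)^2=(1+u(g^2))^k-1-ku(g^2)\le C(kv)^2.
\]
By Lemma \ref{marg}, replacing each $g(V_i)$ by $\psi'(U_i)/\sqrt n$ in the sum costs $O(k/n)$ in $L^1$. Finally $(2t-1)/\sqrt{2t(1-t)}$ is the quantile function of $\zeta_1$, so $\psi'(U_i)$ has the law of $2\zeta_1/\sqrt\pi$.
\end{proof}

Let us check the equivalent of $a_k$. The terms with $|\zeta_i|>\sqrt k$ contribute $O(\sqrt k)$ in $L^1$. The sum of the others is centered, has variance $\sim k\log k$, and satisfies Lindeberg's condition. Hence $a_k\sim\sqrt{(2/\pi)k\log k}$.

\subsection{A change of measure above the threshold}

\begin{prop}\label{above}
If $\rho\to0$ and $kv\to\infty$ then $-\log(1-d_{TV}(k,n))\sim kv/2\pi$.
\end{prop}

Put $\theta:=f^{-1/2}$. By Lemma \ref{marg},
\[
\beta:=\mu(\theta)=u(\sqrt f)=1-\frac v{2\pi}+O\Big(\frac1n\Big).
\]
We define a law $R$ for $(X_1,\dots,X_k)$ which lies halfway between $P_k$ and $u^{\otimes k}$. Under $R$, given $\F_j$, the next place has law $r_j:=\theta p_j/\beta_j$, where $\beta_j:=p_j(\theta)$. Here $p_j$ and $B_j$ are the same functions of $X_1,\dots,X_j$ as before. Since $\theta$ is bounded above and below and $|\theta-1|\le C|g|$, Lemmas \ref{marg} and \ref{neg} (iii) give
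\begin{equation}\label{tilt}
r_j\le Cp_j\le C\mu,\qquad\|r_j/p_j-1\|^2_{L^2(p_j)}\le Cv.
\end{equation}
The key point is that $p_j$ stays close to $\mu$ under $R$, although $R$ is far from $P_k$.

\begin{lemma}\label{stable}
If $\rho\le1/8$ then $\E_R\chi_j^2\le C\rho^{2/3}v$ for all $j<k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{above}]
Recall that $1-d_{TV}=\sum_x\min(P_k(x),u^{\otimes k}(x))$. The upper bound on this sum is from \cite{Kor}. With $\Theta(x)=\prod_i\theta(x_i)$, the minimum is at most $\frac12(P_k\Theta+u^{\otimes k}/\Theta)$, so $1-d_{TV}\le\beta^k$ by Lemma \ref{neg} (ii).

For the lower bound let $\ell_j:=\log(p_j/\mu)$, $Y:=\sum_{j<k}\ell_j(X_{j+1})$ and $Z:=\sum_{j<k}\log f(X_{j+1})$. Then $\log(P_k/R)=\sum_j\log\beta_j+Z/2$ and $\log(P_k/u^{\otimes k})=Y+Z$. By Jensen's inequality,
\begin{equation}\label{jensen}
\log(1-d_{TV})\ge\E_R\log\frac{\min(P_k,u^{\otimes k})}R\ge\sum_{j<k}\E_R\log\beta_j-\tfrac12\E_R|Z|-\E_R|Y|.
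\end{equation}
The Cauchy--Schwarz inequality gives $|\beta_j-\beta|\le C\chi_j\sqrt v$. Next, $\mu(\theta\log f)=u(\sqrt f\log f)=O(1/n)$, because $\sqrt f\log f=g+O(|g|^3)$ and $u(g)=0$. Hence
\[
|r_j(\log f)|\le C(1/n+\chi_j\sqrt v),\qquad r_j(\log^2f)\le Cv.
\]
We also have $0\le p_j(\ell_j)\le\chi_j^2$, and $p_j(\ell_j^2)\le\chi_j^2$ since $z\log^2z\le(z-1)^2$. With \eqref{tilt} this gives
\[
|r_j(\ell_j)|\le\chi_j^2+C\chi_j\sqrt v,\qquad r_j(\ell_j^2)\le C\chi_j^2.
\]
Split $Y$ and $Z$ into their predictable and martingale parts under $R$. By Lemma \ref{stable}, $\E_R|Y|+\E_R|Z|\le o(kv)+C\sqrt{kv}=o(kv)$. So the right side of \eqref{jensen} is $k\log\beta+o(kv)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stable}]
Let $\eta=\rho^{1/3}\le1/2$ and $m_x=\lceil\eta s_x\rceil$. For a function $\phi$, let $A^+\phi(x)$ and $A^-\phi(x)$ be its averages over $[x,x+m_x-1]$ and $[x-m_x+1,x]$. On these intervals $s_y$ is within a factor $2$ of $s_x$. So the matrices $A^\pm$ have bounded row and column sums, and are bounded operators for the norm $|\cdot|_2$ of $\ell^2([n])$. Since $p_j$ is nonincreasing, $A^+p_j\le p_j\le A^-p_j$. With Lemma \ref{marg} this gives
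\[
|p_j-\mu|(x)\le|A^+(p_j-\mu)|(x)+|A^-(p_j-\mu)|(x)+\frac{C\eta}{n\sqrt{s_x}}.
\]
Let $A$ be one of $A^\pm$. By \eqref{spec}, the conditional mean of $p_{i+1}-p_i$ under $R$ is $-p_i\cdot B_i(r_i/p_i-1)$. By \eqref{spec} and \eqref{tilt}, its norm $|\cdot|_2$ is at most $C\sqrt v\,n^{-3/2}$. So the predictable part of $A(p_j-\mu)$ has squared norm at most $C\rho^2v/n$.

For the martingale part, write $Ap_i(x)=p_i(\phi_x)$, where $\phi_x$ is $1/m_x$ times the indicator of an interval of length $m_x$. Then
\[
r_i\big((B_i\phi_x)^2\big)\le Cn^{-2}p_i(\phi_x^2)\le Cn^{-3}/m_x,\qquad\sum_x1/m_x\le C(\log n)/\eta.
\]
So the martingale part has mean squared norm at most $C\rho v/(n\eta)$. As $\chi_j^2\le en|p_j-\mu|_2^2$, we conclude that $\E_R\chi_j^2\le Cv(\rho^2+\rho/\eta+\eta^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}

Passing to subsequences, assume that $kv\to\lambda\in[0,\infty]$. If $\lambda=0$ then $kv=o(\sqrt{k\log(k+1)/n})$, as one sees by separating $k\le\sqrt n$ from $k>\sqrt n$. Proposition \ref{below} then gives $d_{TV}\sim a_k/\sqrt{\pi n}$, and we use $\erf(x)\sim2x/\sqrt\pi$ as $x\to0$. If $\lambda>0$ then $a_k^2/4n\sim kv/2\pi$. For finite $\lambda$ the claim is \eqref{profile}. For $\lambda=\infty$ it follows from Proposition \ref{above}, since $-\log(1-\erf(x))\sim x^2$ as $x\to\infty$. \qed

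\subsection{Proof of Theorem \ref{main} (ii)}

Here constants may depend on $c$. Set $\Lambda_c(T):=\E[1\wedge e^{T/2}\mathcal P_T]$ and $\mathcal O(k):=1-d_{TV}(k,n)$. The almost sure decay of $\mathcal P_T$ was studied by Mallein and Mi\l o\'s \cite{MM}, who also use correlation inequalities and subadditivity.

\medskip
\emph{Existence of the limit.} Gaussian vectors with nonnegative covariances are associated \cite{Pitt}: increasing functions of them are nonnegatively correlated. This extends to our functionals by discretizing time. Apply it first to $\xi'$ and then to $\xi$, using $1\wedge xy\ge(1\wedge x)(1\wedge y)$. We get $\Lambda_c(T+T')\ge\Lambda_c(T)\Lambda_c(T')$. Also $\Lambda_c(T)\ge\E\mathcal P_T=\pi^{-1}\arcsin e^{-T/2}$, with equality if $c=1$. By Fekete's lemma $\gamma(c)$ exists, and $\gamma(1)=1$.

\medskip
\emph{The case $k=\lfloor cn\rfloor$ with $c<1$.} Let $V_i=\lceil nU_i\rceil$, $i\le n$, be i.i.d.\ uniform and $S(x)=\#\{i:V_i\le x\}-x$. The event $\mathcal A=\{S\ge0\}$ has probability between $1/n$ and $e/n$. For an event $\mathcal E$ write
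\[
J(\mathcal E):=\E\big[1\wedge n\P(\mathcal E|V_1,\dots,V_k)\big].
\]
Then $1/n\le\mathcal O(k)\le J(\mathcal A)\le e\,\mathcal O(k)$. Let $L=\lceil\log^4n\rceil$, and let $\mathcal A_0,\mathcal A_1,\mathcal A_2$ be the events that $S\ge0$ on $[L,n-L]$, on $[1,L]$ and on $[n-L,n]$. They are decreasing in every $V_i$. Two applications of Harris' inequality give
\[
J(\mathcal A_0)\ge J(\mathcal A)\ge\P(\mathcal A_1)\P(\mathcal A_2)J(\mathcal A_0).
\]
The event $\mathcal A_1$ holds if exactly $L$ of the $V_i$ fall in $[1,L]$ and form a parking function. So $\P(\mathcal A_1)\ge L^{-3/2}/C$, and likewise for $\mathcal A_2$. Thus $\mathcal O(k)=n^{o(1)}J(\mathcal A_0)$.

The theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} couples $U_1,\dots,U_k$ with a Brownian bridge $b$ so that $\sup_t|\#\{i\le k:U_i\le t\}-kt-\sqrt k\,b(t)|>C\log k+y$ has probability at most $Ce^{-y/C}$. Independently, couple the other $U_i$ with a bridge $b'$. Let
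\[
\mathcal B_a:=\Big\{\sqrt c\,b(t)+\sqrt{1-c}\,b'(t)\ge a\sqrt{t(1-t)}\text{ for all }t\in[L/n,1-L/n]\Big\},\qquad J_a:=\E[1\wedge n\P(\mathcal B_a|b)].
\]
Take $a=C/\log n$, so that $a\sqrt{nt(1-t)}$ exceeds a large multiple of $\log n$ on this interval. By the coupling and the modulus of continuity of the bridges, $\mathcal B_a\subset\mathcal A_0\subset\mathcal B_{-a}$ outside an event of probability $O(n^{-3})$. Hence
\[
J_a-Cn^{-2}\le J(\mathcal A_0)\le J_{-a}+Cn^{-2}.
\]
One passes from $J_a$ to $J_{-a}$ by adding to $b$ the function $2a\sqrt{t(1-t)/c}$, extended linearly to $0$ at both ends. Its squared Cameron--Martin norm is $O(a^2\log n)=o(1)$. The Cameron--Martin formula and H\"older's inequality give $J_{-a}\le2J_a^{1/p}$ for each fixed $p>1$ and large $n$. Since $J_{-a}\ge1/2n$, the quantities $J_a\le J_0\le J_{-a}$ and $J(\mathcal A_0)$ agree up to factors $n^{o(1)}$.

In the time variable $\log(t/(1-t))$, the process $b(t)/\sqrt{t(1-t)}$ has the law of $\xi$. The time interval has length $T=2\log((n-L)/L)$, and $e^{T/2}=n^{1-o(1)}$. Therefore $J_0=n^{o(1)}\Lambda_c(T)=n^{-\gamma(c)+o(1)}$.

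\medskip
\emph{The case $k\sim cn$ with $c<1$.} We compare $\mathcal O(k)$ with $\mathcal O(k+j)\le\mathcal O(k)$. For $x\in[n]^k$ let $\alpha(x)=\P(\mathcal A|(V_1,\dots,V_k)=x)$, and let $P^x$ be the law of the next $j$ places of $\pi_n$ given that the first $k$ equal $x$. The entropy per coordinate of an exchangeable vector is nonincreasing, so $H(P^x|u^{\otimes j})\le\frac j{n-k}\log(1/\alpha(x))$. The points with $\alpha(x)<n^{-3}$ have total $P_k$-mass at most $n^{-2}$. The inequality $1-\|P-Q\|\ge\frac12e^{-H(P|Q)}$ \cite[Lemma 2.6]{Tsy} now gives
\[
\mathcal O(k+j)\ge\sum_x\min(P_k,u^{\otimes k})(x)\,\big(1-\|P^x-u^{\otimes j}\|\big)\ge\tfrac12n^{-3j/(n-k)}\big(\mathcal O(k)-n^{-2}\big).
\]
So changing $k$ by $o(n)$ changes $\mathcal O(k)$ by a factor $n^{o(1)}$.

\medskip
\emph{The case $k\sim n$.} Since $\mathcal O(k)\ge1/n$ and $\mathcal O$ is nonincreasing, it suffices to show that $\liminf_{c\uparrow1}\gamma(c)\ge1$. The covariance operator of $\xi'$ on $L^2[0,T]$ has norm at most $4$ and trace $T$. Hence $\E\exp(\frac1{16}\int_0^T\xi'^2)\le e^{T/8}$ and $\P(\int_0^T\xi'^2>20T)\le e^{-T}$. So $\mathcal P_T>e^{-T}$ forces the negative part of $\xi$ to satisfy $\int_0^T\xi_-^2\le20(1-c)T/c$. By the Feynman--Kac formula, for every $K>0$,
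\[
\Lambda_c(T)\le e^{-T/2}+e^{20K(1-c)T/c}\,\E e^{-K\int_0^T\xi_-^2}\le e^{-T/2}+e^{20K(1-c)T/c-\lambda_KT}.
\]
Here $\lambda_K$ is the infimum of $\E[\frac12\phi'(G)^2+KG_-^2\phi(G)^2]$ over $\E\phi(G)^2=1$, with $G$ standard normal. The Gaussian Sobolev space embeds compactly in $L^2$. So as $K\to\infty$, $\lambda_K$ increases to the first Dirichlet eigenvalue on $(0,\infty)$, which is $1/2$ with eigenfunction $\phi(x)=x$. Let $c\uparrow1$ and then $K\to\infty$.

\medskip
Finally let $c_r\to0$. Choose $n_r$ so large that $c_r\log n_r\to\infty$ and the $o(1)$ term for $k=\lfloor c_rn_r\rfloor$ is at most $c_r^2$ in absolute value. Proposition \ref{above} gives $\gamma(c_r)\sim c_r/2\pi$. \qed

\section{Asymptotics for the Kolmogorov distance}\label{s4}

Item (iii) of Theorem \ref{main} is trivial for $k>n/4$, so we assume $k\le n/4$. On product sets, dependence costs less than the bound given by \eqref{ent}.

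\begin{lemma}\label{rect}
For all $A_1,\dots,A_k\subset[n]$ we have $\big|P_k(A_1\times\dots\times A_k)-\prod_j\mu(A_j)\big|\le Ck/n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $t_j=i_j/n$ and $s=\sum_j(1-t_j)$. By Lemma \ref{marg}, $\mu([i_j])=t_j+\delta_j$ with $\delta_j=\psi(t_j)/\sqrt n+O(1/n)$. In particular $|\delta_j|\le(1-t_j)/2+C/n$ and $(\sum_j|\delta_j|)^2\le C(1+s)k/n$. Taylor's formula gives
\[
\Big|\prod_j(t_j+\delta_j)-\prod_jt_j-\sum_j\delta_j\prod_{l\ne j}t_l\Big|\le\sum_{j<l}|\delta_j\delta_l|\prod_{r\ne j,l}(t_r+|\delta_r|)\le C(1+s)e^{-s/2}\frac kn.
\]
Together with Lemma \ref{rect}, this shows that
\[
d_K(k,n)=\frac1{\sqrt n}\max_{i_1,\dots,i_k}\Psi(t_1,\dots,t_k)+O\Big(\frac kn\Big),\qquad\Psi(t):=\sum_j\psi(t_j)\prod_{l\ne j}t_l.
\]
Write $t_j=1/(1+y_j^2)$ with $y_j\ge0$, and $\Sigma=\sum_jy_j$. Then $\Psi=\sqrt{8/\pi}\;\Sigma/\prod_j(1+y_j^2)$. This function vanishes at infinity and is increasing in $y_j$ at $y_j=0$, so its maximum is at an interior critical point. There each $y_j$ is a root of $y^2-2\Sigma y+1$. The two roots add up to $2\Sigma$, so distinct roots cannot both occur. Hence all $y_j^2$ equal $1/(2k-1)$, all $t_j$ equal $1-1/2k$, and
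\[
\max\Psi=2\sqrt{k/\pi}\,(1-1/2k)^{k-1/2}.
\]
The derivative of $\Psi(t,\dots,t)=k\psi(t)t^{k-1}$ is $O(k^{3/2})$ within distance $1/4k$ of the maximizer. So rounding $t$ to a multiple of $1/n$ changes $\Psi/\sqrt n$ by $O(\rho^{3/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rect}]
Let $E_j=\{X_i\in A_i\text{ for }i\le j\}$. By Proposition \ref{var} (i) and \eqref{spec},
\[
|\P(E_j)-\P(E_{j-1})\mu(A_j)|\le\big(\Var p_{j-1}(A_j)\big)^{1/2}\le\frac{C\sqrt k}n\sqrt{1-\mu(A_j)}.
\]
Multiply by $\prod_{l>j}\mu(A_l)$ and sum over $j$. The Cauchy--Schwarz inequality concludes the proof, because $\sum_j(1-\mu(A_j))\prod_{l>j}\mu(A_l)\le1$.
\end{proof}

\section{The threshold for independence}\label{s5}

Both distances in Theorem \ref{second} are nondecreasing in $k$. We may therefore assume that $\rho\sqrt{\log n}\to\lambda\in(0,\infty)$. Set
\[
\sigma^2:=\frac{8(3-4\log2)}{\pi^2}\lambda^2,\qquad L:=\lceil\log^4n\rceil,\qquad\eta:=(\log n)^{-1/4},\qquad\varepsilon:=(\log n)^{-1/2}.
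\]
The limit to be proved is $2\Phi(\sigma/2)-1$. We show that a quadratic statistic accounts for all the relative entropy of $P_k$ with respect to $\mu^{\otimes k}$, and is therefore the log-likelihood ratio in the limit.

\subsection{The covariance kernel}

The set $J:=\{x:L\le s_x\le n/L\}$ consists of a left and a right interval, and $f=1+o(1)$ on $J$. Cut these along a geometric progression into \emph{blocks}, so that the block containing $x$ has length $(1+o(1))\eta s_x$. Take $[n]\setminus J$ as one more block. There are $D=O(\log^{5/4}n)$ blocks, and each has $\mu$-mass at least $\eta L/Cn$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ on the functions constant on blocks, and let $\tilde B:=\Pi B\Pi$.

\begin{prop}\label{traces}
We have $\sum_{x\notin J}\mu(x)B(x,x)=o(v)$ and $\tr((1-\Pi)B)=o(v)$. Moreover $\binom k2\tr B^2$ and $\binom k2\tr\tilde B^2$ both tend to $\sigma^2$.
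\end{prop}

The proof uses the following estimate. For $s\le t$ let $K(s,t):=\frac2{\pi\sqrt{st}}(1-\sqrt{1-s/t})$, which has order $s^{1/2}t^{-3/2}$.

\begin{lemma}\label{kernel}
Uniformly for $x,y\in J$, we have $B(x,y)=O(1/n)$ if $x$ and $y$ lie in different intervals of $J$. Otherwise $B(x,y)=(1+o(1))K(s_x\wedge s_y,s_x\vee s_y)+O(1/n)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{traces}]
By Lemma \ref{kernel}, $B(x,y)\sim2/(\pi s_x)$ when $x,y$ lie in the same block of $J$. In particular $\sum_{x\in J}\mu(x)^2B(x,x)\sim(4/\pi)v/n$, which exhausts the sum in \eqref{trace}. Since $B(x,x)\ge0$ and $\mu\ge1/en$, the first claim follows, and $\tr B\sim4v/\pi$. Next,
\[
\tr(\Pi B)=\sum_I\frac{\langle\one_I,B\one_I\rangle}{\mu(I)}\ge(1+o(1))\sum_{x\in J}\frac{2\mu(x)}{\pi s_x}\sim\frac4\pi v,
\]
where $I$ runs over blocks. This gives the second claim.

By \eqref{rows}, the pairs $(x,y)\notin J\times J$ contribute $o(v/n)$ to $\tr B^2=\sum\mu(x)\mu(y)B(x,y)^2$. By Lemma \ref{kernel},
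\[
n^2\tr B^2\sim4\sum_{L\le s\le t\le n/L}K(s,t)^2\sim\frac{16\log n}{\pi^2}\int_0^1\frac{(1-\sqrt{1-z})^2}z\,dz=\frac{16(3-4\log2)}{\pi^2}\log n.
\]
Finally, $0\le\tr B^2-\tr\tilde B^2\le2\tr((1-\Pi)B^2)\le\frac2{n-1}\tr((1-\Pi)B)=o(v/n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Let $x\le y$ and $\Gamma:=f(x)f(y)-\tau(a\ge x,a+b\ge y)$. By \eqref{laws} and \eqref{rows}, $B(x,y)=(1+o(1))\Gamma+O(1/n)$. Below, $\doteq$ means equality up to $O(1/n)$.

Let $\Omega(r):=\sum_{a\le r}\omega(a)$. For $r\le n/4$ we have $f(r)\doteq2-\Omega(r-1)$ and $f(N-r)=\Omega(r)$. By \eqref{conv}, $\tau(a+b=m)=2(1-1/m)\omega(m)$. Hence $\tau(a\le r)=\tau(c\le r)\doteq2\Omega(r)$. For $a,b\le n/4$, Stirling's formula gives
\[
\tau(a,b,N-a-b)=\omega(a)\omega(b)\big(1+O(1/n+ab/n^2)\big).
\]
The errors sum to $O(1/n)$. So any two coordinates of $\tau$, when both are at most $n/4$, may be treated as having the law $\omega\otimes\omega$. Put
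\[
\Xi(s,t):=\sum_{c\le s}\omega(c)\sum_{t-c<b\le t}\omega(b).
\]
If $x$ is on the left and $y=N-s$ is on the right, then
\[
\tau(a\ge x,c\le s)\doteq2\Omega(s)-\Omega(x-1)\Omega(s)\doteq f(x)f(y),
\]
so $\Gamma\doteq0$. If $x=N-t$ and $y=N-s$ are both on the right, then $\tau(b+c\le t,c\le s)\doteq\Omega(s)\Omega(t)-\Xi(s,t)$, so $\Gamma\doteq\Xi(s,t)$. If $x=s$ and $y=t$ are both on the left, then
\begin{align*}
\tau(a\ge s,a+b\ge t)&=\tau(a+b\ge t)-\tau(a<s)+\tau(a<s,a+b<t)\\
&\doteq2f(t)+O(t^{-3/2})-2\Omega(s-1)+\Omega(s-1)\Omega(t-1)-\Xi(s-1,t-1).
\end{align*}
So $\Gamma\doteq\Xi(s-1,t-1)+O(t^{-3/2})$, and $t^{-3/2}=o(K(s,t))$.

It remains to see that $\Xi(s,t)\sim K(s,t)$ uniformly for $L-1\le s\le t\le n/L$. In this range $\omega=(1+o(1))w$. The terms with $c\le s^{1/4}$ or $c\ge t-s^{1/4}$ contribute $O(s^{1/4}t^{-3/2})$, both to $\Xi$ and to the integral below. For the other terms $b,c\ge s^{1/4}$, and comparison with the integral has relative error $O(s^{-1/4})$. Thus
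\[
\Xi(s,t)\sim\frac1{2\pi}\int_0^s\!\int_{t-c}^t(bc)^{-3/2}\,db\,dc=K(s,t).\qedhere
\]
\end{proof}

\subsection{A sharp entropy bound}

\begin{prop}\label{sharp}
We have $H(P_k|\mu^{\otimes k})\le\sigma^2/2+o(1)$.
\end{prop}

\begin{proof}
Choose an orthonormal basis of $L^2(\mu)$ adapted to $\Pi$. Apply Proposition \ref{var} (ii) to the $D$ vectors in the range of $\Pi$, and Proposition \ref{var} (i) to the others. This gives
\[
\E\chi_j^2\le j\tr B^2+\frac{CDj^2}{n^3}+\frac j{n-j}\tr((1-\Pi)B).
\]
Since $D\rho^3\to0$ and $k^2v/n=O(1)$, Proposition \ref{traces} yields $\sum_{j<k}\E\chi_j^2\le\sigma^2+o(1)$.

To pass from $\chi_j^2$ to entropy we need a lower bound on $p_j$. Let $I=[n-L+1,n]$. The law of $\pi_n$ is $u^{\otimes n}$ conditioned on an event of probability at least $1/n$. By Chernoff's bound, $\#\{i>j:X_i\in I\}$ is below $(1-\varepsilon)(n-j)L/n$ with probability at most $ne^{-\varepsilon^2L/4}$. Condition on $\F_j$ and use Markov's inequality. We find that $p_j(I)\ge(1-\varepsilon)^2L/n$ outside an event of probability at most $n^{-2}$. As $p_j$ is nonincreasing, we then have $p_j\ge(1-o(1))\mu$ on $J$.

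The function $z\log z-z+1$ is at most $(z-1)^2/(2(z\wedge1))$, and also at most $(z-1)^2$. Moreover $H(p_j|\mu)\le\log(en)$ always. Therefore
\[
\E H(p_j|\mu)\le\Big(\frac12+o(1)\Big)\E\chi_j^2+\sum_{x\notin J}\frac{\Var p_j(x)}{\mu(x)}+\frac{\log(en)}{n^2}.
\]
The middle term is $o(jv/n)$ by Propositions \ref{var} (i) and \ref{traces}. Summing over $j<k$ finishes the proof.
\end{proof}

\subsection{A quadratic statistic}

For $x\in[n]^k$ define $W(x):=-\sum_{i<l\le k}\tilde B(x_i,x_l)$.

\begin{lemma}\label{W}
\begin{enumerate}[(i)]
\item Under $P_k$ we have $\E W\to\sigma^2$ and $\E W^2\le C$.
\item Under $\mu^{\otimes k}$, $W$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\item If the laws $\nu=\nu_n$ satisfy $|\nu(I)/\mu(I)-1|\le2\varepsilon$ for every block $I$, then $\limsup\nu^{\otimes k}(W>\sigma^2/2)\le1-\Phi(\sigma/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q=(1-B)\,\mu\otimes\mu$ and $\tilde B1=0$, we have $\E W=\binom k2\tr(\tilde BB)=\binom k2\tr\tilde B^2\to\sigma^2$. Apply Lemma \ref{ustat} to $h=-\tilde B$, for which $\bar h(x)=\sum_y\tilde B(x,y)B(x,y)\mu(y)$. By \eqref{rows}, $\E h^2\le2\tr\tilde B^2$ and $\E\bar h^2\le\tr\tilde B^2/(n-1)$. This proves (i).

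We prove (ii) and (iii) together. As $W$ only depends on blocks, we may assume that $\nu/\mu$ is constant on blocks. Let $T$ be the operator with kernel $\tilde B$ on $L^2(\nu)$. Then $0\preceq T\preceq C/n$ and $\tr T^2\sim\tr\tilde B^2$. Also $|\tilde B|\le\max_I1/((n-1)\mu(I))=o(1)$. Let now $h$ be the kernel $\tilde B$ centered under $\nu$ in both variables. It is a compression of $T$, so $0\preceq h\preceq C/n$. Furthermore $\sup|h|=o(1)$ and $\E h^2=\tr T^2+O(n^{-2})$, where expectations now refer to $\nu$. Hoeffding's decomposition reads
\[
W=-m-W_1-W_2,\qquad m:=\binom k2\langle1,T1\rangle\ge0,\qquad W_2:=\sum_{i<l}h(x_i,x_l).
\]
Here $W_1$ is centered and $\Var W_1\le k(k-1)^2\|T1\|^2\le C\rho m$. For fixed $\delta>0$, Chebyshev's inequality bounds the probability of $\{-m-W_1>\delta\}$ by $C\rho m/(m+\delta)^2\le C\rho/\delta\to0$. If $\nu=\mu$ then $m=W_1=0$. So it remains to show that $W_2\to\mathcal N(0,\sigma^2)$.

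We have $\Var W_2\to\sigma^2$. De Jong's theorem \cite[Theorem 2.1]{dJ} states that a degenerate $U$-statistic of order two in $k\to\infty$ i.i.d.\ variables, with a kernel that may depend on $k$, is asymptotically normal if its normalized fourth moment tends to $3$. In the expansion of $\E W_2^4$, only multigraphs with no vertex of degree one contribute. Two disjoint double edges give $3\sigma^4+o(1)$. The remaining shapes are a quadruple edge, two adjacent double edges, a triangle with a doubled edge, and a four-cycle. By Cauchy--Schwarz the third is bounded by the second. So they contribute at most a constant times
\[
k^2\E h^4+k^3\E\big[\E[h^2|x_1]^2\big]+k^4\tr h^4\le Ck^2\E h^2\cdot\big(\sup h^2+\rho\sup|h|+\rho^2\big)\to0.
\]
We used here that $\E[h^2|x_1]\le Ch(x_1,x_1)/n$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

Let $Q=\mu^{\otimes k}$ and let $G$ be standard normal. For $M>0$ let $R_M:=e^{W\wedge M}Q/z_M$, where $z_M$ is the normalizing constant. By Lemma \ref{W} (ii), $z_M\to\E e^{(\sigma G)\wedge M}\le e^{\sigma^2/2}$. Since $W\wedge M\ge W-W^2/M$, Proposition \ref{sharp} and Lemma \ref{W} (i) give
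\[
H(P_k|R_M)=H(P_k|Q)-\E_{P_k}[W\wedge M]+\log z_M\le\frac CM+o(1).
\]
Apply Pinsker's inequality, then let $n\to\infty$ and $M\to\infty$ in this order. We obtain
\[
\|P_k-Q\|\to\E\big(1-e^{\sigma G-\sigma^2/2}\big)_+=2\Phi(\sigma/2)-1,\qquad P_k(W>\sigma^2/2)\to\Phi(\sigma/2).
\]

As $d_{\rm mix}\le\|P_k-Q\|$, it remains to bound $d_{\rm mix}$ from below. Let $\mathcal G$ be the event that every block $I$ contains between $(1-\varepsilon)k\mu(I)$ and $(1+\varepsilon)k\mu(I)$ of the $k$ places. By repulsiveness and Chebyshev's inequality,
\[
P_k(\mathcal G^c)\le\sum_I\frac1{\varepsilon^2k\mu(I)}\le\frac{CD}{\varepsilon^2\rho\eta L}\le\frac C{\log n}.
\]
So the event $\mathcal E:=\mathcal G\cap\{W>\sigma^2/2\}$ satisfies $P_k(\mathcal E)\to\Phi(\sigma/2)$. Now take any law $\nu$. If $|\nu(I)/\mu(I)-1|>2\varepsilon$ for some block $I$, Chebyshev's inequality gives $\nu^{\otimes k}(\mathcal G)\le C/(\varepsilon^2k\mu(I))\le C/\log n$. Otherwise Lemma \ref{W} (iii) applies. Hence
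\[
\sup_\nu\nu^{\otimes k}(\mathcal E)\le1-\Phi(\sigma/2)+o(1).
\]
The same bound holds for every mixture, so $d_{\rm mix}(k,n)\ge2\Phi(\sigma/2)-1-o(1)$. \qed

\end{document}
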